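\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Minimum 2-respecting Cut by Prefix Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gawrychowski, Mozes, and Weimann that, given a spanning tree $T$ of a weighted graph with $m$ edges and $n$ vertices, the lightest cut crossing at most two edges of $T$ can be found deterministically in $O(m\log n)$ time. The algorithm is a single recursion on arrays, built from prefix sums and radix sort. It needs no dynamic trees, no decomposition of $T$, and no case analysis on the position of the two edges. As in their work, the theorem yields a randomized $O(m\log^2 n)$ time algorithm for minimum cut.
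\end{abstract}

\section{Introduction}

A minimum cut of an undirected edge-weighted graph $G=(V,E)$ is a partition of $V$ into two nonempty parts with the least total weight of edges between them. Karger~\cite{Karger} reduced the task of finding one to $O(\log n)$ instances of the following problem: given a spanning tree $T$, find the lightest cut that \emph{2-respects} $T$, that is, is crossed by at most two edges of $T$. Work on this problem has followed three lines.

\medskip
\noindent
{\bf The dynamic-tree approach.}
Karger's $O(m\log^2 n)$ time solution moves one tree edge around $T$ and keeps the cost of every possible second edge in a link-cut tree. Bhardwaj, Molina Lovett, and Sandlund~\cite{BLS} gave a simpler algorithm with the same bound, using heavy paths and top trees. Gawrychowski, Mozes, and Weimann~\cite{GMW} reached $O(m\log n)$ time. They make $T$ binary and treat three cases: one edge, two edges on a common root-to-leaf path, and two independent edges. The second case uses link-cut trees. The third is reduced, with link-cut trees and topologically induced subtrees, to a collection of bipartite problems. Each of these is solved by a weight-balanced recursion on fragments of heavy paths that carries two induced trees. Anderson and Blelloch~\cite{AB} obtained a parallel algorithm with $O(m\log n)$ work, which keeps the distinction between the cases and is based on rake-compress trees.

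\medskip
\noindent
{\bf The range-searching approach.}
Mukhopadhyay and Nanongkai~\cite{MN} evaluate individual cuts by orthogonal range queries and show that few cuts need to be evaluated. The simplified, deterministic version of their algorithm in~\cite{Note} combines heavy paths, centroid decomposition, range searching, and searching in Monge matrices. Its running time is $O(m\log n+n\log^2 n)$, which exceeds $O(m\log n)$ on sparse graphs.

\medskip
\noindent
{\bf The sampling approach.}
Gholami and Hajiaghayi~\cite{GH} recently gave a linear time Monte Carlo algorithm for the 2-respecting problem that succeeds with constant probability. They also improve on the $O(m\log^2 n)$ randomized bound for minimum cut. These results do not give a deterministic bound for a fixed tree, which is our subject.

\subsection{Our result and techniques}

We reprove the deterministic $O(m\log n)$ bound of~\cite{GMW} from first principles. The proof consists of Lemmas~\ref{lem:count}, \ref{lem:reduction}, and~\ref{lem:solve}, and relies on no external result.

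First, we replace each edge of $G$ by nine weighted points in the plane. The weight of \emph{every} 2-respecting cut then becomes the sum of two costs and the weight of a rectangle whose sides are the preorder intervals of two subtrees. This single formula covers all three cases.

Second, we find the best rectangle by divide and conquer. Cut the $x$-axis into blocks of $s$ points each, and group the subtrees by the two blocks that contain the ends of their interval. The subtrees in a group disagree on at most $2s$ points, so the group defines a subproblem that can be shrunk to size $O(s)$. For arbitrary intervals there could be $\Theta((m/s)^2)$ groups. But the intervals of subtrees do not cross, so there are only $O(m/s)$ groups. Hence we can simply halve the blocks at each level of the recursion, whatever the shape of $T$, and spend $O(m)$ time per level. This count replaces the balanced tree decompositions of the earlier algorithms. The same count, applied to the $y$-axis, is what shrinks the subproblems.

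Several ingredients are borrowed. Writing a tree path as two root paths minus twice a third is standard in this setting~\cite{Karger,GMW}, and viewing edges as points and subtrees as intervals is the basis of~\cite{MN,Note}. Our shrinking step is an interval version of the topologically induced subtrees of~\cite{GMW}. Shrinking an instance before recursing on it is the strategy of Eppstein~\cite{Eppstein} for offline spanning trees and of Chan~\cite{Chan} for Klee's measure problem. Grouping intervals by the blocks of their ends is familiar from the folklore technique known as Mo's algorithm. What we contribute is the uniform reduction, and the observation that for subtrees this grouping can be applied at all scales in $O(m\log n)$ total time.

\section{Preliminaries}

Throughout, $G$ is connected and $n\ge 2$, so $m\ge n-1$. We delete loops and merge parallel edges in linear time, so that $\log m=O(\log n)$. An edge \emph{crosses} a set of vertices if exactly one of its endpoints is in the set.

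\subsection{Karger's algorithm}

Karger's algorithm first constructs a small set of trees and then solves the 2-respecting problem for each of them. The first step is summarized by the following theorem.

\begin{theorem}\label{thm:trees}
Let the weights of $G$ be nonnegative integers that fit in a machine word. There is a randomized algorithm that, with high probability, takes $O(m\log^2 n)$ time and outputs $O(\log n)$ spanning trees, one of which is 2-respected by a minimum cut of $G$.
\end{theorem}

Karger~\cite{Karger} proved this with running time $O(m+n\log^3 n)$, and the bound stated here appears in~\cite{GMW}. Our main theorem does not depend on it. We prove it in Appendix~\ref{app:trees} so that the application to minimum cut does not rest on any lemma of~\cite{GMW}.

\subsection{Noncrossing intervals}

An \emph{interval} $[l,r)$ is specified by two integers $l\le r$, its \emph{ends}, and contains the integers $i$ with $l\le i<r$. Two intervals are equal if they have the same ends. A family of intervals is \emph{noncrossing} if it has no two members $[l,r)$ and $[l',r')$ with $l<l'<r<r'$. The \emph{image} of $[l,r)$ under a nondecreasing map $\varphi$ is $[\varphi(l),\varphi(r))$. The next lemma is a form of the familiar fact that outerplanar graphs are sparse.

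\begin{lemma}\label{lem:count}
The images of a noncrossing family under a nondecreasing map $\varphi$ into $\{0,\ldots,b-1\}$ form a noncrossing family with at most $3b$ distinct members.
\end{lemma}

\begin{proof}
The images are noncrossing because $\varphi(i)<\varphi(j)$ implies $i<j$. Consider the distinct images. At most $b$ of them have equal ends. From the others, set aside the longest one for each left end, which accounts for at most $b$ more. The remaining ones have distinct right ends, so there are at most $b$ of them. Indeed, suppose that $[l,r)$ and $[l',r)$ both remain, where $l<l'<r$. Then the interval $[l',r')$ that was set aside for $l'$ has $r'>r$, so it crosses $[l,r)$.
\end{proof}

\section{Finding a Minimum 2-respecting Cut}

This section proves the main theorem. The weights here may be arbitrary real numbers, since we only add, subtract, and compare them.

\begin{theorem}\label{thm:main}
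There is a deterministic algorithm that, given a weighted graph $G$ with $n$ vertices and $m$ edges and a spanning tree $T$ of $G$, finds a lightest cut that 2-respects $T$ in $O(m\log n)$ time and $O(m)$ space.
\end{theorem}

Root $T$ arbitrarily, and let $T_v$ be the set of descendants of $v$, including $v$. The only tree edge that crosses $T_v$ is the parent edge of $v$, and none does if $v$ is the root. An edge crosses the symmetric difference $T_u\triangle T_v$ if and only if it crosses exactly one of $T_u$ and $T_v$. So for $u\ne v$, the tree edges that cross $T_u\triangle T_v$ are the parent edges of $u$ and $v$. Every set of one or two tree edges arises in this way, and a cut is determined by the tree edges that cross it. Therefore the 2-respecting cuts are exactly the cuts with one side $T_u\triangle T_v$ for some $u\neq v$. We write $\mathrm{cut}(u,v)$ for the weight of this cut.

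\subsection{From cuts to rectangles}

We reduce the minimization of $\mathrm{cut}(u,v)$ to one instance of the following problem.

\begin{definition}[The rectangle problem]\label{def:rectangle}
We are given $k\geq 1$ weighted points. Their $x$-coordinates are $0,\ldots,k-1$ in some order, and so are their $y$-coordinates. We are also given a set $V$ of $n\ge2$ elements, where each $v\in V$ has a cost $c(v)$ and two intervals $X_v$ and $Y_v$ with ends in $\{0,\ldots,k\}$. Each of the families $\{X_v\}$ and $\{Y_v\}$ is noncrossing. Let
\[
f(u,v)=c(v)+\bigl(\text{total weight of the points in } X_u\times Y_v\bigr).
\]
The task is to find, for every $u\in V$, an element $v\ne u$ that minimizes $f(u,v)$, together with this value.
\end{definition}

\begin{lemma}\label{lem:reduction}
In $O(m\log n)$ time and $O(m)$ space we can construct an instance of the rectangle problem, with $k=9m$ and with the vertices of $G$ as elements, such that $\mathrm{cut}(u,v)=c(u)+f(u,v)$ for all $u\ne v$.
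\end{lemma}

\begin{proof}
Let $w(e)$ be the weight of the edge $e$. Let $\chi_e(v)$ be $1$ if $e$ crosses $T_v$ and $0$ otherwise, and define $c(v)=\sum_e w(e)\chi_e(v)$. The exclusive or of two bits $\alpha$ and $\beta$ is $\alpha+\beta-2\alpha\beta$, so
\begin{equation}\label{eq:cut}
\mathrm{cut}(u,v)=c(u)+c(v)-2\sum_{e\in E} w(e)\,\chi_e(u)\,\chi_e(v).
\end{equation}

Give each edge $e=\{a,b\}$ three \emph{tokens}: one of value $1$ on $a$, one of value $1$ on $b$, and one of value $-2$ on the lowest common ancestor of $a$ and $b$. The third token is in $T_v$ exactly when the first two both are. Hence $\chi_e(v)$ is the total value of the tokens of $e$ in $T_v$. In particular, once the tokens are placed, all costs $c(v)$ can be computed in one bottom-up pass over $T$.

Identify each vertex with its preorder number, so that $T_v$ becomes an interval. These intervals are noncrossing, since any two subtrees are nested or disjoint. For every edge $e$, consider the nine ordered pairs of its tokens, where a token may be paired with itself. If the first token has value $\alpha$ and lies on $x$, and the second has value $\beta$ and lies on $y$, create a point $(x,y)$ of weight $-2\alpha\beta\, w(e)$. Expanding the product $\chi_e(u)\chi_e(v)$ shows that the last term of~\eqref{eq:cut}, with its factor $-2$, is the total weight of the points in $T_u\times T_v$.

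Now sort the points by $x$, breaking ties arbitrarily, and replace each $x$-coordinate by its rank. Let $X_v$ be the image of $T_v$ under the map that sends $i$ to the number of points whose old $x$-coordinate is less than $i$. A point has its new coordinate in $X_v$ if and only if its old one was in $T_v$, and the family $\{X_v\}$ is noncrossing by Lemma~\ref{lem:count}. Do the same with $y$ to obtain $Y_v$. This gives the required instance.

It remains to find the lowest common ancestor for each edge $\{a,b\}$, where $a<b$. When the preorder traversal reaches $b$, its stack holds the ancestors of $b$ in increasing order. The answer is the largest of them that is at most $a$, and binary search finds it in $O(\log n)$ time.
\end{proof}

\subsection{Solving the rectangle problem}

\begin{lemma}\label{lem:solve}
The rectangle problem can be solved in $O((k+n)\log (2k))$ time and $O(k+n)$ space.
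\end{lemma}

\begin{proof}
Let $K$ be the smallest power of two greater than $k$. For each power of two $s\le K$, split $\{0,\ldots,K-1\}$ into \emph{blocks} of $s$ consecutive integers. A \emph{cell} of size $s$ is an ordered pair $(A,B)$ of such blocks. An element $u$ \emph{belongs} to the cell $(A,B)$ if the left end of $X_u$ is in $A$ and the right end is in $B$. By Lemma~\ref{lem:count}, applied with $\varphi(i)=\lfloor i/s\rfloor$,
\begin{equation}\label{eq:cells}
\text{at most $3K/s$ cells of size $s$ are nonempty.}
\end{equation}

\medskip
\noindent
{\bf The recursion.}
We make one call for each nonempty cell $(A,B)$. The call receives the list $Q$ of elements that belong to the cell, an array $P$ of points, and a list $C$ of \emph{candidates}. A candidate is an element of $V$ with a current \emph{cost} and a current \emph{range}, which is an interval of positions in $P$ (numbered from $0$). The \emph{value} of a candidate for $u\in Q$ is its cost plus the total weight of those points in its range whose $x$-coordinate is in $X_u$.

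In the first call, $A=B=\{0,\ldots,K-1\}$ and $Q=V$. The array $P$ lists all points in order of $y$, and every $v\in V$ is a candidate with cost $c(v)$ and range $Y_v$. Each call proceeds as follows.

\begin{enumerate}
\item Increase the cost of every candidate by the total weight of those points in its range that have $\max A<x<\min B$.
\item Delete from $P$ all points with $x\notin A\cup B$. Adjust the ranges by replacing each end $i$ with the number of surviving points whose old position is less than $i$.
\item Among candidates with equal ranges, keep only the two of smallest cost, breaking ties arbitrarily.
\item If $|A|=1$, report for every $u\in Q$ a candidate $v\neq u$ of smallest value, by trying them all. Otherwise halve $A$ and $B$, distribute $Q$ among the four resulting cells, and recurse on each nonempty one with its own copy of $P$ and $C$.
\end{enumerate}

\noindent
{\bf Correctness.}
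We show that the following holds for every $u\in Q$ throughout a call: each candidate $v$ has value $f(u,v)$ for $u$, and some $v\ne u$ that minimizes $f(u,v)$ is a candidate. This is true at the start of the first call, it is inherited by the recursive calls, and it implies that Step~4 reports correct answers.

Let $X_u=[l,r)$, so that $l\in A$ and $r\in B$. For $x\notin A\cup B$, we have $l\le x$ if and only if $\max A<x$, and $x<r$ if and only if $x<\min B$. So of the points deleted in Step~2, those with $x\in X_u$ are precisely the ones accounted for in Step~1. Thus Steps~1 and~2 together change no value.

For candidates with equal ranges, the values for $u$ exceed the costs by the same amount. So if Step~3 discards a candidate, it keeps two that are at least as good for $u$, and at least one of these two is different from $u$.

\medskip
\noindent
{\bf Running time.}
Steps 1--3 take $O(1+|P|+|C|)$ time. For Step~1, compute prefix sums over $P$ of the weights of the points with $\max A<x<\min B$, and then treat each candidate with one subtraction and one addition. For Step~2, compute prefix counts of the surviving points. For Step~3, radix sort the candidates by the two ends of their ranges and scan the result.

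Consider a call of size $s$. Since the $x$-coordinates are distinct, at most $2s$ points survive Step~2. That step replaces the ranges by their images under a nondecreasing map into $\{0,\ldots,2s\}$. By Lemma~\ref{lem:count} the ranges stay noncrossing, and at most $3(2s+1)$ of them are distinct. Hence at most $6(2s+1)$ candidates survive Step~3. It follows that Step~4 takes $O(s+|Q|)$ time apart from the recursion, and that the calls it makes, which have size $s/2$, receive only $O(s)$ points and candidates. The first call receives $k<K$ points and $n=|Q|$ candidates. So every call of size $s$ takes $O(s+|Q|)$ time.

The lists $Q$ of the calls of size $s$ are disjoint, so by~\eqref{eq:cells} these calls take $O((K/s)\cdot s+n)=O(k+n)$ time in total. There are $1+\log_2 K$ sizes, which gives the time bound. Finally, elements are moved rather than copied between the lists $Q$, and the bounds on $|P|$ and $|C|$ decrease geometrically along the recursion stack. So the space is $O(k+n)$.
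\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build the instance of Lemma~\ref{lem:reduction} and solve it by Lemma~\ref{lem:solve}. Among the $n$ reported pairs $(u,v)$, choose one that minimizes $c(u)+f(u,v)$, and output $T_u\triangle T_v$.
\end{proof}

Applying Theorem~\ref{thm:main} to each tree of Theorem~\ref{thm:trees} and keeping the lightest cut gives the following.

\begin{corollary}
A minimum cut of an undirected graph with nonnegative integer weights can be found with high probability in $O(m\log^2 n)$ time.
\end{corollary}

\appendix

\section{Constructing the spanning trees}\label{app:trees}

We prove Theorem~\ref{thm:trees} by known methods: Karger's sampling~\cite{Sampling,Karger}, greedy tree packing~\cite{PST,Young,TK}, and a doubling search for the sampling rate as in~\cite{BLS}. Besides Chernoff bounds, we use two published results.

\begin{itemize}
\item \emph{Sampling}~\cite[Section 2]{Sampling}. For all constants $d>0$ and $0<\epsilon\le1$ there is a constant $\gamma$ with the following property. Keep each edge of an $n$-vertex unweighted multigraph independently, each with its own probability. If every cut has expected size at least $\gamma\ln n$, then with probability $1-O(n^{-d})$ the size of every cut is between $1-\epsilon$ and $1+\epsilon$ times its expectation.
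\item \emph{Spanning trees}~\cite{KKT}. A minimum spanning tree of a connected $m$-edge graph can be found, by comparing weights, in $O(m)$ time with probability $1-e^{-\Omega(m)}$.
\end{itemize}

Let $H$ be a connected graph with positive integer weights $h(e)$, total weight $W$, and minimum cut weight $\lambda_H$. Let $L\ge 200\ln W$ be a positive integer. The \emph{greedy packing} starts with load $\ell(e)=0$ on every edge. It repeatedly takes a minimum spanning tree with respect to $\ell(e)/h(e)$ and adds one to the load of each edge of that tree. It stops as soon as $\ell(e)=L\,h(e)$ for some edge $e$.

\begin{lemma}\label{lem:packing}
Suppose that the greedy packing takes $t$ trees.
(a)~The trees cross any cut of weight $z$ at most $Lz$ times in total, and so $t\le Lz$.
(b)~$t\ge 0.45\,L\lambda_H$.
\end{lemma}

\begin{proof}
Part (a) holds because $\ell(e)\le L\,h(e)$ for all $e$, and every spanning tree crosses every cut.

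For (b), let $g(e)=1.1^{\ell(e)/h(e)}$ and $\Phi=\sum_e h(e)g(e)$. The next tree $T$ is also a minimum spanning tree with respect to $g$. Fix $\theta\ge0$, and let $\kappa$ be the number of components left after deleting the edges with $g(e)>\theta$. Then $T$ contains exactly $\kappa-1$ deleted edges. The deleted edges have total weight at least $(\kappa-1)\lambda_H/2$, since for $\kappa\ge 2$ each component is crossed by weight at least $\lambda_H$. Integrating over $\theta$ gives $\sum_{e\in T}g(e)\le 2\Phi/\lambda_H$.

Since $1.1^{1/h}\le 1+0.1/h$ for $h\ge1$, taking $T$ increases $\Phi$ by at most $0.1\sum_{e\in T}g(e)\le 0.2\,\Phi/\lambda_H$. Initially $\Phi=W$, and at the end $\Phi\ge 1.1^L$. Hence $L\ln 1.1\le \ln W+0.2\,t/\lambda_H$. The claim follows from $\ln 1.1>0.095$ and $\ln W\le 0.005L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Fix a minimum cut $S$, and let $\lambda$ be its weight. Compute a maximum spanning tree, let $w^*$ be the weight of its lightest edge, and put $U=mw^*$. Every cut contains a tree edge, and the cut determined by the lightest tree edge has no edge heavier than $w^*$. So $U/m\le\lambda\le U$. If $U=0$, we output this tree. Otherwise we lower every weight above $U$ to $U$. The cut $S$ keeps its weight and remains minimum.

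Let $b=\lceil\gamma\ln n\rceil$ for a large constant $\gamma$, and let $L=\lceil 200\ln(11bm^2)\rceil$. In round $i=0,1,\ldots$ we set $p=2^i/U$. Independently for each edge, we round $p\,w(e)$ up or down to an integer $h(e)$ with expectation $p\,w(e)$. Let $H$ be the graph on $V$ formed by the edges with $h(e)>0$. If $H$ is connected, we run the greedy packing on it. If the packing takes at least $2bL$ trees, we output $O(\log n)$ of them, chosen independently and uniformly, and stop.

In a given round, let $z$ be the weight of $S$ in $H$, and let $\mu=p\lambda$ be its expectation. Initially $1/m\le \mu\le 1$, and $\mu$ doubles in every round. Consider only the $O(\log n)$ rounds with $\mu<10b$, and imagine that their graphs $H$ are all drawn in advance. In these rounds $W\le m(pU+1)\le m(\mu m+1)\le 11bm^2$, so Lemma~\ref{lem:packing} applies. We can view an edge $e$ as $\lfloor p\,w(e)\rfloor$ unit edges that are kept surely and one more that is kept at random. With high probability the following all hold.
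\begin{enumerate}
\item[(i)] In every round with $\mu<b$ we have $z<2b$, by a Chernoff bound.
\item[(ii)] In every round with $\mu\ge b$ we have $z\le1.05\mu$ and $\lambda_H\ge0.95\mu$, by the sampling theorem.
\item[(iii)] The sum of $z$ over the rounds is at most $40b$, by a Chernoff bound, as its expectation is below $20b$.
\end{enumerate}

By (i) and Lemma~\ref{lem:packing}(a), we do not stop while $\mu<b$. The last round under consideration has $\mu\ge5b$. If we reach it, then by (ii) and Lemma~\ref{lem:packing}(b) it takes at least $0.45\cdot0.95\cdot5bL>2bL$ trees. So we stop in a round to which (ii) applies. The trees of that round cross $S$, on average, at most $Lz/t\le 1.05/(0.45\cdot0.95)<2.5$ times. Each of them crosses $S$ at least once, so at least a quarter of them cross $S$ at most twice. With high probability we output one of these.

By (iii) and Lemma~\ref{lem:packing}(a), we compute at most $40bL=O(\log^2 n)$ minimum spanning trees over all rounds, each in $O(m)$ time with high probability. The rounding uses $O(m\log n)$ biased coins. Each is tossed in $O(\log n)$ time with high probability, by comparing random bits with the binary expansion of its bias. The total time is $O(m\log^2 n)$.
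\end{proof}

\end{document}
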